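\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{query}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\uh}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sel}{sel}

\begin{document}

\title{Choosing the Right Half of an Ahmad Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ravishankar proved that the left halves of Ahmad pairs in the $\Sigma^0_2$ enumeration degrees are the low$_3$ join irreducible degrees, and that right halves are high$_2$. We show that a right half is never $\Pi^0_1$. It can be chosen total whenever the left half is low, whereas some low$_2$ left half has no $\Delta^0_2$ right half at all. We also build an Ahmad pair with both halves join irreducible, and a left half which is not quasiminimal. Finally, no join irreducible degree lies above an array noncomputable total degree. These results answer four questions of Ravishankar and a question of Kent and Sorbi.
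\end{abstract}

\maketitle

\section{Introduction}

Our setting is the structure of the enumeration degrees of $\Sigma^0_2$ sets. Ahmad discovered that one such degree can bound everything strictly below another without bounding the other degree itself \cite{AL}.

\begin{defn}
Let $A$ and $B$ be $\Sigma^0_2$. We call $(A,B)$ an \emph{Ahmad pair}, with \emph{left half} $A$ and \emph{right half} $B$, when $B$ bounds every $Z<_eA$ but does not bound $A$.
\end{defn}

These pairs play a central role in the solution of the extension of embeddings problem by Lempp, Slaman and Sorbi \cite{LSS}, and in later work on the $\forall\exists$-theory. Goh, Lempp, Ng and Soskova \cite{GLNS} proved that a right half is never a left half. Kalimullin, Lempp, Ng and Yamaleev \cite{KLNY} proved that the two halves never join to $0'_e$. Our starting point is the following theorem.

\begin{thm}[Ravishankar \cite{Rav}]\label{thm:rav}
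The left halves of Ahmad pairs are exactly the low$_3$ join irreducible $\Sigma^0_2$ sets. Every right half is high$_2$.
\end{thm}

Section~5 of \cite{Rav} ends with four questions.
\begin{itemize}
\item[(Q1)] Can a right half be join irreducible?
\item[(Q2)] Must a join irreducible degree be quasiminimal?
\item[(Q3)] Can a right half be total?
\item[(Q4)] Is a high$_2$ degree that bounds a low$_3$ degree always a right half?
\end{itemize}

We answer all four. Our first result strengthens the characterization of left halves and locates the jump class at which the stronger form fails. In particular it answers (Q3).

\begin{thm}\label{thm:A}
For a low set $A$ the following are equivalent:
\begin{enumerate}
\item $A$ is join irreducible,
\item $(A,B)$ is an Ahmad pair for some total $\Delta^0_2$ set $B$.
\end{enumerate}
On the other hand, there is a low$_2$ left half which has no $\Delta^0_2$ right half.
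\end{thm}

The simplest total degrees are the $\Pi^0_1$ degrees, which are the images of the c.e.\ Turing degrees. Our second result excludes them, whatever their jump.

\begin{thm}\label{thm:B}
No right half of an Ahmad pair has $\Pi^0_1$ degree.
\end{thm}

An incomplete high c.e.\ Turing degree bounds a nonzero low one. So the answer to (Q4) is negative, even when $0'_e$ is set aside.

\begin{cor}
There is an incomplete high total degree which bounds a nonzero low degree and is not a right half.
\end{cor}

This refutes the characterization of right halves suggested by (Q4). We do not obtain another one in its place. The remaining two results answer (Q1) and (Q2).

\begin{thm}\label{thm:C}
There is an Ahmad pair with both halves join irreducible.
\end{thm}

\begin{thm}\label{thm:D}
Some low left half bounds a nonzero $\Pi^0_1$ degree. However, every total degree below a join irreducible degree is array computable.
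\end{thm}

Kent and Sorbi \cite{KS} found a join irreducible degree below each nonzero $\Sigma^0_2$ degree, and asked whether there is one in every interval. By Theorem~\ref{thm:D} there is a low degree with none above it.

Theorem~\ref{thm:B} is proved in Section~\ref{sec:pi}, Theorem~\ref{thm:A} in Sections~\ref{sec:total} and~\ref{sec:low2}, Theorem~\ref{thm:C} in Section~\ref{sec:irr}, and Theorem~\ref{thm:D} in Section~\ref{sec:below}.

\section{Preliminaries}

Let $\{\Gamma_e\}_e$ list the enumeration operators. The finite set $\Gamma_{e,s}$ of axioms enumerated by stage $s$ mentions only numbers below $s$. Put $K_A=\{e:e\in\Gamma_e(A)\}$. The jump of $A$ is $K_A\oplus\overline{K_A}$. The map $X\mapsto X\oplus\overline X$ takes the Turing degrees onto the total degrees, preserving order and jump, and $A\leq_eX\oplus\overline X$ exactly when $A$ is c.e.\ in $X$.

From now on a prime denotes the \emph{Turing} jump. Thus $A$ is low when $K_A\leq_T0'$, and low$_2$ when $(K_A)'\leq_T0''$. If $A$ is low, the sets $\Gamma_e(A)$ are uniformly $0'$-computable.

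A set $A$ is \emph{join irreducible} if it is not c.e.\ and $U\oplus V<_eA$ for all $U,V<_eA$. It is \emph{quasiminimal} if it is not c.e.\ and bounds no nonzero total degree. Following \cite{Rav}, a non-c.e.\ set $A$ is \emph{$n$-join irreducible} if among any $n+1$ sets strictly below $A$, some two have join strictly below $A$. An \emph{Ahmad $n$-pair} is a tuple $(A,B_1,\dots,B_n)$ of $\Sigma^0_2$ sets in which no $B_i$ bounds $A$ but each $Z<_eA$ is below some $B_i$. Here $B_i$ is \emph{essential} if some $D<_eA$ is below $B_i$ and below no other $B_j$.

We write $Y^{[n]}=\{y:\langle n,y\rangle\in Y\}$ and $Y^{[<n]}=\{\langle m,y\rangle\in Y:m<n\}$, and similarly for $Y^{[\geq n]}$. The initial segment relation is $\preceq$. A finite or infinite sequence \emph{meets} a set of strings if it has an initial segment in that set.

From an index for a $\Sigma^0_2$ set $V$ we get a computable approximation such that $z\in V$ if and only if $z\in V_s$ for almost all $s$. For any set $Y$, define
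\[
I(V,Y)=\{n:\forall z<n\;(z\in Y\text{ or }\exists s\geq n\;z\notin V_s)\},\qquad \sel(V)=V\cap I(V,\emptyset).
\]

\begin{lem}\label{lem:test}
Uniformly in an index for $V$, we have $I(V,Y)\leq_eY$ and $\sel(V)\leq_eV$. If $V\subseteq Y$ then $I(V,Y)=\omega$, and otherwise $I(V,Y)$ is finite. The set $\sel(V)$ is finite, and it is nonempty if $V$ is.
\end{lem}

\begin{proof}
The definitions use $Y$ and $V$ positively. If $z\notin V$ then $z\notin V_s$ infinitely often, while a single $z\in V\setminus Y$ keeps all large $n$ out of $I(V,Y)$. If $V\neq\emptyset$, then $I(V,\emptyset)$ is finite and contains $\min V$.
\end{proof}

\section{\texorpdfstring{Right Halves Are Not $\Pi^0_1$}{Right Halves Are Not Co-c.e.}}\label{sec:pi}

We will code $A$ into a set $Z$ at locations which $B$ can recognize. If $B$ is $\Pi^0_1$, all other locations can be filled in effectively. To keep $Z$ from bounding $A$ we use the dumping strategy of the density theorem \cite{Cooper}, which also appears throughout \cite{Rav}.

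\begin{thm}\label{thm:pi}
Let $A$ be $\Sigma^0_2$ and $B$ be $\Pi^0_1$, with $A\not\leq_eB$. For every $D<_eA$ there is a set $Z$ with $D\oplus Z<_eA$ and $Z\not\leq_eB$.
\end{thm}

\begin{proof}
Given an index $z$, let $Z=\Gamma_z(A)$ and $Y_e=\Gamma_e(D\oplus Z)$. Put
\[
I_e=I(\Gamma_e(B),Z),\qquad J_e=I(Z,\Gamma_e(B)),\qquad L_e=I(A,Y_e)\cap I(Y_e,A).
\]
By Lemma~\ref{lem:test}, uniformly in $e$ and $z$, we have $I_e,L_e\leq_eA$ and $J_e=\Lambda_e(B)$ for an operator $\Lambda_e$. The set $T_e=\{\langle x,y\rangle:x\in\Lambda_{e,y}(B)\}$ is $\leq_eB$. It is also uniformly $\Pi^0_1$, because $B$ is $\Pi^0_1$ and $\Lambda_{e,y}$ is finite. Let
\[
C_e=\{\langle x,y\rangle:x\in I_e\text{ and }(x\in A\text{ or }\langle x,y\rangle\notin T_e)\}.
\]
Let $H_{e,x}$ be the set of codes of finite sets $F\subseteq\omega^{[\geq e]}$ such that $x\in\Gamma_e(D\oplus(Z^{[<e]}\cup F))$. Let $N_e$ be the union of all $F\in\sel(H_{e,x})$ for $x\in L_e$.

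The sets $C_e$ and $N_e$ are $\leq_eA$ uniformly in $e$ and $z$. By the recursion theorem we can choose $z$ so that
\[
Z=\bigcup_e\bigl((\{e\}\times C_e)\cup N_e\bigr).
\]
We prove by induction on $e$ that $Y_e\neq A$, that $N_e$ is finite, that $Z\neq\Gamma_e(B)$, and that $C_e$ is c.e. This gives the theorem.

The induction hypothesis implies that $Z^{[<e]}$ is c.e. If $Y_e=A$ then $L_e=\omega$, and the definition of $N_e$ gives
\[
A=Y_e=\Gamma_e\bigl(D\oplus(Z^{[<e]}\cup\omega^{[\geq e]})\bigr)\leq_eD,
\]
which is false. So $Y_e\neq A$, and hence $L_e$ and $N_e$ are finite. It follows that $Z^{[e]}=^*C_e$.

If $Z=\Gamma_e(B)$, then $C_e\leq_eB$ and $I_e=J_e=\omega$. In this case
\[
A=\{x:\exists y\;\langle x,y\rangle\in C_e\cap T_e\}\leq_eB,
\]
which is also false. So $Z\neq\Gamma_e(B)$, and $I_e\cap J_e$ is finite. Since $I_e$ is finite or $\omega$, the set
\[
C_e=\bigl((I_e\times\omega)\setminus T_e\bigr)\cup\bigl((I_e\cap J_e\cap A)\times\omega\bigr)
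\]
is c.e.
\end{proof}

Theorem~\ref{thm:B} is the case $D=\emptyset$. Taking $D$ to witness that a right half is essential gives the following.

\begin{cor}
No essential right half of an Ahmad $n$-pair has $\Pi^0_1$ degree.
\end{cor}

\section{Total Right Halves}\label{sec:total}

We next bound an ideal below a low set by a total $\Delta^0_2$ set. A $\Sigma^0_2$ bound is provided by \cite[Lemma 4.1]{Rav}; see \cite{ACK} for earlier work on total degrees in the local structure. As in the proof of Selman's theorem \cite{Selman}, we build a generic enumeration. The difficulty is that $0'$ need not know whether some extension enumerates a number outside $A$. We therefore search only among extensions that occur in an approximation to the rest of the construction.

In this section and the next, sequences have entries in $\omega\times\{0,1\}$. For a finite or infinite sequence $\tau$, let $Y_\tau$ be the set of first coordinates of its entries. Let $R_\tau$ be the set of positions at which the second coordinate is $1$. We call $\tau\succeq\sigma$ an \emph{$H$-extension} of $\sigma$ if all its entries after $\sigma$ lie in $H\times\{0,1\}$.

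\begin{lem}\label{lem:generic}
Let $A$ be low. Let $\mathcal I$ be an ideal of sets strictly below $A$ such that $G=\{n:\Gamma_n(A)\in\mathcal I\}$ is $\Pi^0_3$. There is an infinite sequence $X\leq_T0'$ such that:
\begin{enumerate}
\item $Y_X^{[n]}=^*\Gamma_n(A)$ for every $n\in G$.
\item $A$ is not c.e.\ in $X$.
\item If $X$ does not meet a c.e.\ set of strings $S$, then there are $\sigma\prec X$ and a nonempty $H\leq_eA$ such that $X$ is an $H$-extension of $\sigma$ and no $H$-extension of $\sigma$ is in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose uniformly $0'$-c.e.\ sets $G_n$ such that $G_n$ is infinite exactly when $n\in G$. Using $0'$, list without repetition all triples $(e_j,F_j,k_j)$ such that $e_j\leq k_j$, $F_j\subseteq[0,e_j)$, and $|G_n|\geq k_j$ for all $n\in F_j$. Every pair $(e,G\cap[0,e))$ occurs infinitely often as $(e_j,F_j)$. Each $n\notin G$ lies in only finitely many $F_j$. Put
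\[
H_j=\omega^{[\geq e_j]}\cup\{\langle n,y\rangle:n\in F_j,\ y\in\Gamma_n(A)\}.
\]
Let $S_e$ be the $e$th c.e.\ set of strings. Let $W_e^\tau$ be the finite set enumerated by the $e$th oracle machine from $\tau$ in $|\tau|$ steps.

Given $j$ and $\sigma$, define $\sigma^+\succ\sigma$ as follows. If $\sigma$ does not meet $S_{e_j}$ but has an $H_j$-extension in $S_{e_j}$, first pass to the least such extension. Then append $(\langle n,y\rangle,0)$ for all $n\in F_j$ and $y<j$ with $y\in\Gamma_n(A)$. Finally append $(\langle j,0\rangle,0)$. Since $A$ is low, $0'$ computes $\sigma^+$ from $j$ and $\sigma$.

\smallskip\noindent\textbf{Construction.}
We define uniformly $0'$-computable sequences $X_{j,\sigma}$. By the recursion theorem we may use an index for the functional being defined.

Fix a computable sequence of binary strings $\kappa_s$ such that each initial segment of $0'$ is extended by almost all $\kappa_s$, and $\kappa_s\prec0'$ infinitely often. For instance, cut the stage $s$ approximation to $0'$ at the number just enumerated. Let $X_{j,\sigma}[s]$ be the longest string of length at most $s$ which our functional computes for $(j,\sigma)$ from $\kappa_s$ in $s$ steps.

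Fix $j$ and $\sigma$, and write $e=e_j$ and $\tau_s=X_{j+1,\sigma^+}[s]$. Call $s$ \emph{useful} if
\[
W_e^\sigma\subseteq A,\qquad \tau_s\text{ is an $H_j$-extension of }\sigma^+,\qquad W_e^{\tau_s}\not\subseteq A.
\]
This is decidable by $0'$. For $m<|\sigma|$ set $X_{j,\sigma}(m)=\sigma(m)$. For $m\geq|\sigma|$, first compute $X_{j+1,\sigma^+}\uh(m+1)$. Then use $0'$ to find a $t$ such that $\tau_s$ extends this string for all $s\geq t$. If some $s<t$ is useful, take the least one and output $X_{j+1,\tau_s}(m)$. Otherwise output $X_{j+1,\sigma^+}(m)$.

\smallskip\noindent\textbf{Verification.}
Each recursive call involves a longer string and an argument at most $m$. By induction on $m-|\sigma|$, all the sequences $X_{j,\sigma}$ are total.

Let $\sigma^*=\tau_s$ for the least useful $s$, or $\sigma^*=\sigma^+$ if there is none. We claim that $X_{j,\sigma}=X_{j+1,\sigma^*}$. Equality at $m$ is immediate unless the least useful $s$ is at least $t$. In that case $\sigma^*$ extends $X_{j+1,\sigma^+}\uh(m+1)$, so both sides equal $\sigma^*(m)$.

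Let $\sigma_0$ be empty, and let $\sigma_{j+1}=\sigma_j^*$, formed with parameter $j$. Then $X=\bigcup_j\sigma_j$ equals $X_{j,\sigma_j}$ for every $j$. In particular $X\leq_T0'$.

For each $e$, the steps $j$ with $e_j=e$ pass to an extension in $S_e$ at most once, and have a useful $s$ at most once. Hence all but finitely many entries in column $n$ are added at steps with $n\in F_j$ and code elements of $\Gamma_n(A)$. This proves (1). It also shows that for each $e$ there is a $j$ such that
\begin{equation}\label{eq:good}
e_j=e,\qquad F_j=G\cap[0,e),\qquad X\text{ is an $H_j$-extension of }\sigma_j.
\end{equation}
If $X$ does not meet $S_e$, then $\sigma_j$ and $H_j$ witness (3).

For (2), suppose that $A=W_e^X$ and take $j$ as in \eqref{eq:good}. No $s$ is useful for $(j,\sigma_j)$, since otherwise $W_e^{\sigma_{j+1}}\not\subseteq A$. So $X=X_{j+1,\sigma_j^+}$, and arbitrarily long initial segments of $X$ occur among the $\tau_s$. Therefore
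\[
A=\bigcup\{W_e^{\tau_s}:\tau_s\text{ is an $H_j$-extension of }\sigma_j^+\}\leq_eH_j.
\]
But $H_j\in\mathcal I$, a contradiction.
\end{proof}

\begin{thm}\label{thm:total}
A low set $A$ is $n$-join irreducible if and only if it is the left half of an Ahmad $n$-pair whose right halves are all total and $\Delta^0_2$.
\end{thm}

\begin{proof}
The backward direction is the pigeonhole principle. For the forward direction, $\{Z:Z<_eA\}$ is a union of at most $n$ ideals of the form $\{Z:Z\oplus D<_eA\}$ with $D<_eA$. For $n=1$ take $D=\emptyset$; the general case is shown in the proof of \cite[Lemma 4.5]{Rav}. The index set of such an ideal is
\[
\{m:\forall i\,\exists x\;\Gamma_i(\Gamma_m(A)\oplus D)(x)\neq A(x)\},
\]
which is $\Pi^0_3$ because $A$ is low. Apply Lemma~\ref{lem:generic} to each ideal and take the graphs of the resulting sequences, repeating one if necessary.
\end{proof}

The case $n=1$ is the equivalence in Theorem~\ref{thm:A}.

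\section{Join Irreducible Right Halves}\label{sec:irr}

We begin with a sufficient condition for join irreducibility. It uses a weakening of enumeration $1$-genericity \cite{BHS}, in which c.e.\ sets take the place of cofinite ones.

\begin{defn}
A set $B$ is \emph{enclosed} if whenever $\Gamma$ is an enumeration operator and $y\notin\Gamma(B)$, there is a c.e.\ set $M\supseteq B$ with $y\notin\Gamma(M)$.
\end{defn}

If $B$ is enclosed then so is every $\Delta(B)$: apply the definition to $\Gamma\circ\Delta$ and take $\Delta(M)$. If $C\oplus\overline C$ is enclosed, it has a c.e.\ superset containing no pair $\{2n,2n+1\}$, so $C$ is computable. Thus an enclosed set bounds no nonzero total degree.

\begin{lem}\label{lem:crit}
Let $B$ be enclosed and not c.e. Suppose that for every operator $\Psi$ with $\Psi(B)=B$ there are a computable set $S$ and uniformly c.e.\ sets $P_x,M_x$, for $x\in S$, such that:
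\begin{enumerate}
\item $P_x\subseteq B$ for $x\in S\cap B$, and every finite subset of $B$ is contained in one of these $P_x$;
\item $B\subseteq M_x$ for $x\in S\setminus B$;
\item $x\notin\Psi(M_x)$ for all $x\in S$.
\end{enumerate}
Then $B$ is join irreducible.
\end{lem}

\begin{proof}
Suppose that $U=\Theta^0(B)$, $V=\Theta^1(B)$ and $B=\Phi(U\oplus V)$. Apply the hypothesis to $\Psi(Y)=\Phi(\Theta^0(Y)\oplus\Theta^1(Y))$, and define an enumeration operator by
\[
\Delta(Y)=\bigcup\{P_x:x\in S\text{ and }x\in\Phi(Y\oplus\Theta^1(M_x))\}.
\]
If $x\in S\setminus B$ then $U\subseteq\Theta^0(M_x)$, so by (3) this $x$ contributes nothing to $\Delta(U)$. Hence $\Delta(U)\subseteq B$. If equality holds then $B\leq_eU$.

Otherwise fix $y\in B\setminus\Delta(U)$. Since $U$ is enclosed, there is a c.e.\ set $W\supseteq U$ with $y\notin\Delta(W)$. We claim that
\[
B=\bigcup\{P_x:x\in S,\ y\in P_x\text{ and }x\in\Phi(W\oplus V)\},
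\]
so that $B\leq_eV$. By (1), $B$ is contained in the right side. If some $x\notin B$ contributed to the right side, then $V\subseteq\Theta^1(M_x)$ would give $y\in\Delta(W)$. So only members of $B$ contribute, and the claim follows from (1).
\end{proof}

Badillo, Harris and Soskova \cite{BHS} constructed a low join irreducible degree which is enumeration $1$-generic, and hence enclosed. The lemma gives a quick natural example of a low enclosed join irreducible set. Recall that a real is $1$-generic if it lies on the boundary of no effectively open set.

\begin{cor}\label{cor:cut}
If $r$ is $1$-generic, then $L_r=\{q\in\mathbb Q:q<r\}$ is enclosed and join irreducible. If also $r\leq_T0'$, then $L_r$ is low.
\end{cor}

\begin{proof}
The set $L_r$ is not c.e., as $r$ is on the boundary of $(-\infty,r)$. If $y\notin\Gamma(L_r)$, then the effectively open set $\{t:y\in\Gamma(L_t)\}$ misses some rational $q>r$, and $L_q$ is a computable superset of $L_r$. So $L_r$ is enclosed.

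If $\Psi(L_r)=L_r$, then the effectively open set $\{t:\exists x\in\Psi(L_t)\;x>t\}$ misses a rational interval $(a,b)$ containing $r$. Since axioms are finite, $x\notin\Psi(L_x)$ for all rational $x\in(a,b)$. Apply Lemma~\ref{lem:crit} with $S=\mathbb Q\cap(a,b)$ and $P_x=M_x=L_x$. Finally, $K_{L_r}\leq_Tr'\equiv_Tr\oplus0'$.
\end{proof}

Theorem~\ref{thm:C} now follows from the next result.

\begin{thm}
If $A$ is low, enclosed and join irreducible, then $(A,B)$ is an Ahmad pair for some join irreducible $B$.
\end{thm}

\begin{proof}
Take $X$ from Lemma~\ref{lem:generic} for the ideal $\{Z:Z<_eA\}$. Computably assign to each odd $x$ a set $P_x\subseteq[0,x)$, so that every finite set is assigned infinitely often. Define $\Cl(Y,R)$ by recursion. It contains $2u$ when $u\in Y$, and it contains an odd $x$ when $x\in R$ and $P_x\subseteq\Cl(Y,R)$. This is an enumeration operator applied to $Y\oplus R$.

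Put $B_\tau=\Cl(Y_\tau,R_\tau)$ and $B=B_X$. Then $B$ is c.e.\ in $X$ and $Y_X\leq_eB$, so $(A,B)$ is an Ahmad pair. In particular $B$ is not c.e., by Theorem~\ref{thm:rav}.

Given $\sigma$ and $H$ as in Lemma~\ref{lem:generic}(3), write $Y^*=Y_\sigma\cup H$ and $R^*=R_\sigma\cup[|\sigma|,\infty)$. Then $Y_X\subseteq Y^*$ and $R_X\subseteq R^*$. The set $Y^*$ is enclosed, since $Y^*\leq_eA$. An $H$-extension of $\sigma$ can list any finite part of $Y^*$, and its new second coordinates can be chosen freely.

Suppose that $y\notin\Gamma(B)$. Then $X$ does not meet $\{\tau:y\in\Gamma(B_\tau)\}$. For the resulting $\sigma$ and $H$ we have $y\notin\Gamma(\Cl(Y^*,R^*))$. This remains true with a suitable c.e.\ superset $W$ in place of $Y^*$, and $\Cl(W,R^*)$ is a c.e.\ superset of $B$. So $B$ is enclosed.

Now suppose that $\Psi(B)=B$. Then $X$ does not meet
\[
\{\tau:\text{some odd }x<|\tau|\text{ lies in }\Psi(B_\tau)\setminus R_\tau\}.
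\]
Take the resulting $\sigma$ and $H$, and let $S$ be the set of odd $x\geq|\sigma|$. The statement
\[
\exists x\in S\;\;x\in\Psi(\Cl(Y,R^*\setminus\{x\}))
\]
is false for $Y=Y^*$. It has the form $0\in\Gamma(Y)$, so it is false for some c.e.\ set $W\supseteq Y^*$. The sets $M_x=\Cl(W,R^*\setminus\{x\})$ therefore satisfy (3) of Lemma~\ref{lem:crit}. They satisfy (2) by induction on the elements of $B$.

For (1), we have $P_x\subseteq B$ for odd $x\in B$ by definition. Given a finite $E\subseteq B$, consider the set of $\tau$ such that $P_x=E$ for some $x\in S\cap R_\tau$. For every nonempty $H$, every string has an $H$-extension in this set. So $X$ meets it, and the corresponding $x$ is in $B$.
\end{proof}

\section{\texorpdfstring{A Left Half with No $\Delta^0_2$ Right Half}{A Left Half with No Limit Computable Right Half}}\label{sec:low2}

By Theorem~\ref{thm:rav}, the following completes the proof of Theorem~\ref{thm:A}.

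\begin{thm}\label{thm:low2}
There is a low$_2$ join irreducible $\Sigma^0_2$ set $A$ such that every $\Delta^0_2$ set which bounds all $Z<_eA$ also bounds $A$.
\end{thm}

We enumerate $A$ by a finite injury construction with oracle $0'$. Computably assign to each $z$ a set $P_z\subseteq[0,z)$ and a \emph{color} $c(z)\in\omega$, so that each combination of a finite set and a color occurs infinitely often. Call $z$ an \emph{exception} if $z\in A$ but $P_z\not\subseteq A$. Let $\{g_j\}_j$ be a uniform list of partial $0'$-computable functions which includes all the total ones, such that each $g_j$ is total or has finite domain, and $g_0=\emptyset$. The idea is that almost every exception of color $j$ has to wait for $g_j$ before it enters $A$.

Identify a binary string with the set of positions of its $1$'s. Given a string $\sigma$, a cofinite set of colors $Q$ and a number $x\geq|\sigma|$, define computable sets $M_\sigma$ and $M_{\sigma,Q,x}$. Both agree with $\sigma$ below $|\sigma|$, and for $z\geq|\sigma|$,
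\begin{align*}
z\in M_\sigma&\iff P_z\subseteq M_\sigma,\\
z\in M_{\sigma,Q,x}&\iff z\in M_\sigma\setminus\{x\}\text{ and }\bigl(c(z)\in Q\text{ or }P_z\subseteq M_{\sigma,Q,x}\bigr).
\end{align*}
These two sets agree below $x$. For strings of a fixed length, $M_\sigma$ is monotone in $\sigma$ under inclusion. If $\tau\succeq\sigma$ and $\tau\subseteq M_\sigma$, then $M_\tau\subseteq M_\sigma$. Let $V_e$ be the $e$th $0'$-c.e.\ set of binary strings, with $0'$-computable enumeration $V_{e,s}$.

\smallskip\noindent\textbf{Construction.}
Stage $s$ begins with a string $\sigma_s$ which is divided into consecutive \emph{blocks}. Some blocks are \emph{pending}. A pending block consists of zeros. It has an \emph{index} $n\geq1$, a set $T\subseteq[0,n)$, and an intended content. A pending block which is \emph{canceled} ceases to be pending and stays zero forever. Initially the string is empty, and no number is \emph{marked} or \emph{satisfied}. Stage $s$ has four steps, in which $\sigma$ denotes the current string.

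\begin{enumerate}
\item For each unmarked $e\leq s$ such that $\sigma_s$ meets $V_{e,s}$, mark $e$ and cancel all pending blocks of index at least $e$.

\item Consider in turn each block $[k,\ell)$ that is still pending, with its $n$ and $T$. Suppose that for every $j\in T$, the computation $g_j(\ell)$ has converged by stage $s$ with value at most $s$. Then \emph{fill} the block with its intended content, so that it is no longer pending. Declare $n$ satisfied, cancel the other pending blocks of index $n$, and unmark all $e>n$.

\item Consider in turn each unsatisfied $n$ with $1\leq n\leq s$ and each $T\subseteq[0,n)$. Put $Q=T\cup[n,\infty)$ and ask whether $x\in\Gamma_n(M_{\sigma,Q,x})$ for some $x\geq|\sigma|$. If so, choose such an $x$ and an $\ell>x$ with $x\in\Gamma_n(M_{\sigma,Q,x}\uh\ell)$. Append a pending block $[|\sigma|,\ell)$ with this $n$ and $T$, whose intended content is given by $M_{\sigma,Q,x}$.

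\item Choose $\ell>|\sigma|$ such that for all $i\leq s$, if $i\in\Gamma_i(M_\sigma)$ then $i\in\Gamma_i(M_\sigma\uh\ell)$. Append one block to obtain $\sigma_{s+1}=M_\sigma\uh\ell$.
\end{enumerate}

No $1$ is ever erased, so $A=\lim_s\sigma_s$ is $\Sigma^0_2$. At most one block of each index $n$ is filled. If one is, its number $x$ lies in $\Gamma_n(A)\setminus A$. Call a string \emph{aligned} if its length is a boundary between blocks.

\begin{lem}\label{lem:basic}
The construction has the following properties.
\begin{enumerate}
\item If $\sigma_s$ meets $V_{e,s}$ for infinitely many $s$, then $A$ meets $V_e$. Also $\sigma_s\prec A$ for infinitely many $s$.
\item If $\rho\prec A$ is aligned, then $A\subseteq M_\rho$.
\item If $z\in A$ and $x\in P_z\setminus A$, then $x$ and $z$ lie in the same block. This block was filled in step (2), and $c(z)\in T\cup[n,\infty)$ for its $n$ and $T$.
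\item If $g_j$ is not total, there are only finitely many exceptions of color $j$. There are none of color $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The number $e$ is unmarked only finitely often. Under the hypothesis it is therefore marked permanently at some stage $s\geq e$. The pending blocks of index at least $e$ are then canceled, and no block of smaller index is filled afterwards. So $\sigma_s\prec A$. For the second assertion, use arbitrarily large indices for the set of all strings.

(2) The final content of a block appended to $\sigma$ is contained in $M_\sigma\subseteq M_{A\uh|\sigma|}$. Now use induction on the blocks after $\rho$.

(3) Let the block of $z$ have been appended to $\sigma$. Then $z\in M_\sigma$, so $x\in M_\sigma$. As $x\notin A$, we must have $|\sigma|\leq x<z$. The block was not added in step (4), since then $x$ would be in $A$. The definition of its intended content now forces $c(z)\in Q$.

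(4) By (3), an exception of color $j$ lies in a filled block $[k,\ell)$ which has index $1\leq n\leq j$, or for which $g_j(\ell)$ is defined.
\end{proof}

\begin{lem}\label{lem:lowtwo}
The set $A$ is enclosed and low$_2$. For each finite $E\subseteq A$ there are infinitely many $x\in A$ of color $0$ with $P_x=E$.
\end{lem}

\begin{proof}
Say that an aligned string $\rho$ \emph{decides} $i$ if $i\in\Gamma_i(\rho)$ or $i\notin\Gamma_i(M_\rho)$. If $\rho\prec A$, its decision agrees with $K_A$, by Lemma~\ref{lem:basic}(2). The string $\sigma_{s+1}$ decides all $i\leq s$, and infinitely many of these strings are initial segments of $A$. Hence $A$ is enclosed. Moreover, if $E\subseteq\rho$, then $M_\rho$ contains arbitrarily large $x$ of color $0$ with $P_x=E$. So the existence of such an $x$ above any given bound is decided positively along $A$.

Given $d$, effectively find $e$ such that $V_e$ consists of the aligned strings which decide an initial segment of $\omega$ in a way that makes the $d$th machine halt on $d$, using the decided values and $0'$ as oracles. Then $d\in(K_A\oplus0')'$ if and only if $A$ meets $V_e$. By Lemma~\ref{lem:basic}(1), this is equivalent to $\sigma_s$ meeting $V_{e,s}$ for infinitely many $s$, and also for almost all $s$. So $(K_A\oplus0')'\leq_T0''$.
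\end{proof}

\begin{lem}\label{lem:no}
Suppose that $n\geq1$ and $\Gamma_n(A)=A$. Let $T=\{j<n:g_j\text{ is total}\}$ and $Q=T\cup[n,\infty)$. There is an aligned $\sigma\prec A$ such that for all $x\geq|\sigma|$ we have $x\notin\Gamma_n(M_{\sigma,Q,x})$, and $A\subseteq M_{\sigma,Q,x}$ if $x\notin A$.
\end{lem}

\begin{proof}
The number $n$ is never satisfied. After some stage, no $e\leq n$ is newly marked. A block created for $(n,T)$ after that stage would never be canceled, and so would be filled. Hence the question for $(n,T)$ in step (3) has a negative answer at all large stages $s$.

Choose such an $s$ with $\sigma_{s+1}\prec A$ and with $|\sigma_s|$ above all exceptions whose color is not in $Q$. Let $\sigma$ be the string used in the question at that stage. For $x\notin A$, the inclusion follows from Lemma~\ref{lem:basic}(2) by induction on $z\in A$.
\end{proof}

We next define a variant of the Gutteridge sets used in \cite[Section 5]{Rav}. Let $f(x)$ be the largest halting time of a convergent computation $\varphi_i(y)$ with $i,y\leq x$. Let $f_t(x)$ be the largest such halting time which is at most $t$. Empty maxima are $0$, and outputs are smaller than halting times. Then $f\leq_T0'$ is nondecreasing, it dominates every partial computable function, and the relation $k<f(x)$ is c.e. Define enumeration operators by
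\begin{align*}
\Xi_j(Y)={}&\{\langle x,k\rangle:x\in Y\}\\
&\cup\{\langle x,k\rangle:k<f(x)\text{ and }x\in P_z\text{ for some $z\in Y$ of color }j\}.
\end{align*}

\begin{lem}\label{lem:strict}
If $g_j$ is total, then $\Xi_j(A)<_eA$.
\end{lem}

\begin{proof}
Suppose that $A=\Phi(\Xi_j(A))$. Choose an index $n>j$ for $\Phi\circ\Xi_j$, and take $Q$ and $\sigma$ from Lemma~\ref{lem:no}. Note that $j\in Q$ and $j\neq0$.

Let $D_x$ be the first finite set found such that $\langle x,D_x\rangle\in\Phi$ and $D_x\subseteq\Xi_j(M_\sigma)$. The map $x\mapsto D_x$ is partial computable and defined on $A$. So there is an $x\in A$ of color $0$, with $x\geq|\sigma|$, such that $k<f(x)$ for all $\langle y,k\rangle\in D_x$. The set $M=M_{\sigma,Q,x}$ contains every element of $M_\sigma$ of color $j$.

Consider $\langle y,k\rangle\in D_x$. If it belongs to $\Xi_j(M_\sigma)$ because of some $z$ of color $j$, then it belongs to $\Xi_j(M)$. Otherwise $y\in M_\sigma$. If $y<x$ then $y\in M$. If $y\geq x$ then $k<f(y)$, and $M$ contains a $z$ of color $j$ with $P_z=\{y\}$. Thus $D_x\subseteq\Xi_j(M)$ and $x\in\Gamma_n(M)$, contrary to Lemma~\ref{lem:no}.
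\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low2}]
By Lemma~\ref{lem:strict}, $A$ is not c.e. Given $\Psi=\Gamma_n$ with $n\geq1$ and $\Psi(A)=A$, take $\sigma$ and $Q$ from Lemma~\ref{lem:no}. Put $S=\{x\geq|\sigma|:c(x)=0\}$ and $M_x=M_{\sigma,Q,x}$. The preceding lemmas verify the hypotheses of Lemma~\ref{lem:crit}, so $A$ is join irreducible.

Let $B$ be $\Delta^0_2$. Let $U_i$ be the set of aligned strings $\rho$ for which there is an $x<|\rho|$ such that
\[
x\notin\rho\cup\bigcup_{z\in\rho}P_z\qquad\text{and}\qquad\exists k\;\langle x,k\rangle\in\Gamma_{i,f(x)}(B).
\]
Since $B\leq_T0'$, these sets are uniformly $0'$-computable. Write $U_i=V_{e(i)}$ with $e$ computable. There is then a total $0'$-computable function $g_j$ such that for all $i\leq\ell$, every string of length $\ell$ in $U_i$ is in $V_{e(i),g_j(\ell)}$.

Suppose that $B$ bounds every $Z<_eA$. By Lemma~\ref{lem:strict}, $\Xi_j(A)=\Gamma_i(B)$ for some $i$. If some $\rho\prec A$ were in $U_i$ with witness $x$, then $x\notin A$, and by Lemma~\ref{lem:basic}(3) no $z\in A$ would have $x\in P_z$. This would give $\langle x,k\rangle\in\Gamma_i(B)\setminus\Xi_j(A)$ for some $k$. So $A$ does not meet $U_i$. By Lemma~\ref{lem:basic}(1), $\sigma_s$ meets $V_{e(i),s}$ for only finitely many $s$.

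Consider the set
\[
L=\{x:\exists t\,\exists k\geq f_t(x)\;\;\langle x,k\rangle\in\Gamma_{i,t}(B)\}\leq_eB.
\]
Taking $k=f(x)$ shows that $A\subseteq L$. Let $x\in L\setminus A$, with witnesses $t$ and $k$. Since $\langle x,k\rangle\in\Xi_j(A)$, we have $f_t(x)\leq k<f(x)$. Hence $t<f(x)$ and $\langle x,k\rangle\in\Gamma_{i,f(x)}(B)$. Also $x\in P_z$ for some $z\in A$ of color $j$.

By Lemma~\ref{lem:basic}(3), all but finitely many such $x$ lie in a filled block with $j\in T$ and right endpoint $\ell\geq i$. Let $s$ be the stage at which this block was filled. Then $s\geq g_j(\ell)$, and the block is still zero in $\sigma_s$. So $x$ witnesses $\sigma_s\uh\ell\in U_i$, and $\sigma_s$ meets $V_{e(i),s}$. There are only finitely many such stages. Therefore $A=^*L$ and $A\leq_eB$.
\end{proof}

Two problems about right halves are left open by these results.

\begin{query}
Is there a characterization of the right halves, or of the total right halves, which does not mention a left half?
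\end{query}

\begin{query}
Does every left half have a join irreducible right half?
\end{query}

\section{Total Degrees below a Left Half}\label{sec:below}

A set $C$ has \emph{array noncomputable} Turing degree if for every $g\leq_{wtt}0'$ there is an $f\leq_TC$ with $f(x)\geq g(x)$ for infinitely many $x$ \cite{DJS96}. The next theorem holds for arbitrary sets $A$.

\begin{thm}\label{thm:anc}
Suppose that $C$ has array noncomputable degree and $C\oplus\overline C\leq_eA$. There are sets $U_0,U_1,\ldots<_eA$ with $U_j\oplus U_k\equiv_eA$ for all $j\neq k$.
\end{thm}

\begin{proof}
Let $g_s(m)$ be the maximum of $m$ and all stages $t\leq s$ at which some $i\leq m$ first enters $\Gamma_{i,t}(E\cup[n,\infty))$, where $n\leq m$ and $E\subseteq[0,n)$. This is nondecreasing in $s$ and $m$. The number of its changes is computably bounded, so $g=\lim_sg_s\leq_{wtt}0'$. Also $g_s(m)=g(m)$ for $s\geq g(m)$. Choose an increasing $f\leq_TC$ with $f(x)\geq g(x)$ infinitely often.

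We define $p\leq_TC$ to meet the requirements
\[
\mathcal R_{\langle j,k\rangle}:\ p\text{ has constant value $j$ on }[m,g(m)]\text{ for some }m\geq k.
\]
This requirement \emph{appears met} at $x$ if for some $m\geq k$ we have $g_{f(x)}(m)<x$ and $p$ has value $j$ on $[m,g_{f(x)}(m)]$. Let $p(x)=j$ for the least $\langle j,k\rangle$ whose requirement does not appear met at $x$.

Suppose that $\mathcal R_{\langle j,k\rangle}$ is the first requirement that fails. Choose $x\geq k$ with $f(x)\geq g(x)$, such that all earlier requirements appear met from $x$ on. Then $\mathcal R_{\langle j,k\rangle}$ does not appear met at any $y\in[x,g(x)]$. Indeed, for $m\leq x$ we have $g_{f(y)}(m)=g(m)$, and for $m>x$ we have $g_{f(y)}(m)\geq g(x)\geq y$. So $p$ has value $j$ on $[x,g(x)]$, a contradiction.

Let $U_j=A\cup p^{-1}(j)$. Then $U_j\leq_eA$, and $U_j\cap U_k=A$ for $j\neq k$. If $i\notin\Gamma_i(U_j)$, choose $m\geq i$ with $[m,g(m)]\subseteq U_j$. The definition of $g$ gives $i\notin\Gamma_i(U_j\cup[m,\infty))$. So $U_j$ is enclosed. It therefore does not bound $C\oplus\overline C$, and $U_j<_eA$.
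\end{proof}

There are low c.e.\ degrees which are array noncomputable \cite{DJS90}. This settles the question of Kent and Sorbi.

\begin{cor}
There is a low $\Pi^0_1$ degree above which no degree is $n$-join irreducible for any $n$.
\end{cor}

It remains to prove the first half of Theorem~\ref{thm:D}. By Theorem~\ref{thm:total}, the following suffices.

\begin{thm}\label{thm:pinball}
There are a low join irreducible set $A$ and a noncomputable c.e.\ set $C$ with $\overline C\leq_eA$.
\end{thm}

We use the nonsplitting strategy of \cite{AL}, also used in \cite[Section 6]{Rav}. When a witness leaves $A$, one side of a splitting must lose part of its computation, and the witnesses are sorted according to which side does. We arrange this as a pinball machine in the style of Lerman (see \cite{Soare}). The additional problem is that a number coding $C$ can never return to $A$. We protect each such number by a group of smaller witnesses, one of which also never returns.

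\smallskip\noindent\textbf{Setup.}
Let $(\Phi_i,\Theta^0_i,\Theta^1_i)$ list all triples of enumeration operators. We build a computable sequence of cofinite sets $A_s$, starting with $A_0=\omega$. The numbers $2s$ and $2s+1$ are \emph{born} at stage $s$.

\emph{Nodes} are binary strings. Write $\alpha<\beta$ if $\alpha$ is a proper initial segment of $\beta$, or $\alpha$ has $0$ at their first difference. At each stage at most one node \emph{acts}. All greater nodes are then \emph{reset}: they release the numbers they hold and forget their earlier actions. Resetting does not change $A$. Let $r_s(\alpha)$ be the last stage before $s$ at which a node less than $\alpha$ acted, or $-1$ if there is none.

A node $\alpha$ holds up to $|\alpha|+1$ even numbers, called \emph{balls}. It is \emph{full} if it holds that many. A ball \emph{dropped} at $\delta$ at stage $s$ lands at the first node $\alpha$ among $\delta,\delta1,\delta11,\dots$ which is not full. This node acts by taking the ball. If it becomes full, it also takes the number $n_\alpha=2s+1$.

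The \emph{address} of a ball $x$ is the node at which it last landed, even if $x$ has since been released. For each position $k$ at which its address has a $0$, the ball has a finite \emph{support} $E_x^k$.

\smallskip\noindent\textbf{Construction.}
At an even stage $s$, drop the new ball $2s$ at the root. At an odd stage $s$, carry out an available action from the following list whose acting node is least, if there is one.

\begin{enumerate}
\item \emph{Removal} by a full node $\alpha$ is available if $n_\alpha\in A_s\cap W_{|\alpha|,s}$. The node removes $n_\alpha$ and all its balls from $A$, and continues to hold them.

\item \emph{Preservation} by a full node $\alpha$ is available if $|\alpha|\in\Gamma_{|\alpha|,s}(A_s)$ and $\alpha$ has not preserved since its last reset or removal. Its only effect is to reset the greater nodes.

\item \emph{Promotion} of a ball $x<s$ at a node $\beta$ requires that $x$ is held or is outside $A_s$, that its address extends $\beta1$, that it was born after $r_s(\beta1)$, and that $E_x^k\subseteq A_s$ whenever $\beta(k)=0$. With $E=(A_s\uh s)\setminus\{x\}$, one of the following must also hold.
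\begin{enumerate}
\item $|\beta|=2i$, and some axiom $\langle x,D^0\oplus D^1\rangle\in\Phi_{i,s}$ has $D^c\subseteq\Theta^c_{i,s}(E\cup\{x\})$ for $c=0,1$. On promotion, record these sets as $D^0_{i,x}$ and $D^1_{i,x}$.
\item $|\beta|=2i+1$, $\beta(2i)=0$, and $D^1_{i,x}\subseteq\Theta^1_{i,s}(E)$.
\end{enumerate}
To promote $x$, put it into $A$, set $E_x^{|\beta|}=E$, and drop it at $\beta0$. The acting node is the one where it lands.
\end{enumerate}

Note that if, at the end of a stage, a number has been born, is in $A$ and is not held, then it is never held again. Such a number stays in $A$.

\begin{lem}\label{lem:inv}
The construction has the following properties.
\begin{enumerate}
\item A number held by $\gamma$ at the start of stage $s$ was born after $r_s(\gamma)$. Hence smaller nodes hold smaller numbers.
\item When a ball lands at $\gamma$, all proper initial segments of $\gamma$ are full.
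\item Once $E_x^k$ is defined, its elements above $x$ stay in $A$ forever. While $x$ is held and in $A_s$, all its supports are contained in $A_s$.
\item $A=\lim_sA_s$ exists.
\item After any removal, one of the removed balls never returns to $A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear for newly born numbers. A ball promoted at $\beta$ lands at a node $\gamma<\beta1$, and $r_s(\gamma)\leq r_s(\beta1)$. For the second assertion, a number held by a node less than $\gamma$ was taken, and so born, by stage $r_s(\gamma)$.

(2) Use induction on stages. If $x$ is promoted at $\beta$, then $\beta$ and its initial segments were full when $x$ last landed. None has been reset since, because $x$ was born after $r_s(\beta1)$. The remaining nodes are full by the rule for dropping.

(3) Suppose that $x$ is promoted at $\beta$ at stage $s$. Every other number held at the end of this stage, except possibly $2s+1$, was taken by stage $r_s(\beta1)$ and so is less than $x$. Thus the elements of the new support above $x$ are not held, and they stay in $A$. All supports of $x$ are in $A$ when $x$ lands. By (1), removing a smaller number while $x$ is held either removes $x$ or releases it.

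(4) By (1) and (2), a ball born at stage $t$ always has an address of length at most $t$, since the proper initial segments of the address acted at distinct stages before $t$. Each promotion decreases the address. So each ball returns to $A$ only finitely often. Odd numbers never return.

(5) Suppose that $\gamma$ removes its $|\gamma|+1$ balls. Each has address $\gamma$ until it first returns, by promotion at some $\beta$ with $\beta1\preceq\gamma$. That promotion resets every extension of $\beta1$. So any later first return of one of these balls must use a shorter $\beta$. Hence at most $|\gamma|$ of them return.
\end{proof}

Say that $\alpha$ is \emph{visited} when the acting node extends or equals $\alpha$.

\begin{lem}\label{lem:path}
There is an $h\in2^\omega$ such that every $\alpha\prec h$ is visited infinitely often, and the nodes $\leq\alpha$ act at only finitely many stages. Each $\alpha\prec h$ is eventually full. At all large odd stages, no action with acting node $\leq\alpha$ is available.
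\end{lem}

\begin{proof}
The root is visited infinitely often. Suppose that $\alpha$ is visited infinitely often and that smaller nodes act at only finitely many stages. After its last reset, $\alpha$ acts at most $|\alpha|+4$ times. Continue with the least child of $\alpha$ that is visited infinitely often. Fullness follows from Lemma~\ref{lem:inv}(2). The last assertion holds because the least acting node is always chosen.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pinball}]
Let $C$ be the c.e.\ set of odd numbers that are removed. Then $\overline C\leq_eA$. For $\alpha=h\uh e$, Lemma~\ref{lem:path} shows that the final $n_\alpha$ is in $C$ if and only if it is in $W_e$. So $C$ is not computable.

Suppose that $e\in\Gamma_{e,s}(A_s)$ at infinitely many odd stages. Then $\alpha=h\uh e$ preserves after its last reset and removal. At the end of that stage, each number used by the computation is either not held, or is held by a node $\leq\alpha$. These nodes never act or lose a ball again, so $e\in\Gamma_e(A)$. Hence $K_A$ is $\Delta^0_2$, and $A$ is low.

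Now suppose that $U^c=\Theta^c_i(A)$ for $c=0,1$, and that $A=\Phi_i(U^0\oplus U^1)$. We first show that $h(2i)=0$. Choose $\gamma\prec h$ with $|\gamma|>2i$ and $W_{|\gamma|}=\emptyset$. A ball permanently held by $\gamma$ is in $A$. If $h(2i)=1$, then by Lemma~\ref{lem:inv} its promotion at $h\uh2i$ is available at all large odd stages. This contradicts Lemma~\ref{lem:path}.

Let $\alpha=h\uh(2i+2)$ and $c=h(2i+1)$. We show that $A\leq_eU^c$. Fix $s_0$ such that no node $\leq\alpha$ acts from stage $s_0$ on. If a ball $x$ has an address extending $\alpha$ after this point, then it is never again promoted at a node shorter than $\alpha$. So its sets $D^0_{i,x}$, $D^1_{i,x}$ and $E_x^k$, for $k<|\alpha|$, no longer change.

Define an operator $\Delta$ as follows. At the end of each stage $t\geq s_0$ at which $\alpha$ is visited, and for each $y\in A_{t+1}$ with $y\leq t$, enumerate the axiom $\langle y,F\rangle$, where
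\[
F=\bigcup\{D^c_{i,x}:x\leq y,\ x\in A_{t+1},\text{ and $x$ is a ball held by some }\gamma\succ\alpha\}.
\]

If $y\in A$, choose such a $t$ with $A_{t+1}\uh(y+1)=A\uh(y+1)$. By Lemma~\ref{lem:inv}(3), every $x$ contributing to $F$ satisfies $E_x^{2i}\cup\{x\}\subseteq A$. So $F\subseteq U^c$, and $y\in\Delta(U^c)$.

Now let $y\notin A$, and consider an axiom $\langle y,F\rangle$ enumerated at stage $t$. Let $x\leq y$ be the least element of $A_{t+1}\setminus A$. It is held at the end of stage $t$ by some node $\gamma$. The numbers held by nodes $\leq\alpha$ never move again, and the greater nodes not extending $\alpha$ have just been reset. So $\gamma\succ\alpha$.

If $x=n_\gamma$, then $\gamma$ performs its removal after stage $t$. Its balls are in $A_{t+1}$ and are less than $x$. By Lemma~\ref{lem:inv}(5) one of them is not in $A$, contrary to the choice of $x$. Thus $x$ is a ball, and $D^c_{i,x}\subseteq F$. By the minimality of $x$ and Lemma~\ref{lem:inv}(3), all its supports $E_x^k$ with $k<|\alpha|$ are contained in $A$. There are two cases.

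If $c=0$, then $D^1_{i,x}\subseteq\Theta^1_i(E_x^{2i+1})\subseteq U^1$. Since $x\notin\Phi_i(U^0\oplus U^1)$, we get $D^0_{i,x}\not\subseteq U^0$.

If $c=1$, suppose that $D^1_{i,x}\subseteq U^1$. The ball $x$ is eventually outside $A$, its address always extends $\alpha$, and it was born after the last reset of $\alpha$. So its promotion at $h\uh(2i+1)$ is available at all large odd stages, contrary to Lemma~\ref{lem:path}.

In both cases $F\not\subseteq U^c$. Therefore $A=\Delta(U^c)$. Since $A$ bounds $\overline C$, it is not c.e., and so it is join irreducible.
\end{proof}

\end{document}
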